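\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\vol}{Vol}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

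\title[Random polynomials with arbitrary Newton polytope]{Sharp localization of zeros for random polynomials with arbitrary Newton polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiffman and Zelditch proved that the expected zero distribution of $m$ Gaussian polynomials on $(\C^*)^m$ with Newton polytope $NP$ becomes uniform on a classically allowed region as $N\to\infty$. We give a sharp form of this theorem that holds for every Newton polytope, with no dilation. In degree $p$, the total variation error and the expected proportion of zeros in the forbidden region both equal $\sqrt{2/\pi}\,h+O(h^2+1/p)$. Here $h$ is an explicit isoperimetric ratio, and the implied constant depends only on $m$. Along an arbitrary sequence of polytopes, the error tends to zero if and only if $h\to0$. For dilates of several polytopes, in any codimension, we prove $L^1$ convergence on all of $(\C^*)^m$ at the optimal rate $N^{-1/2}$. This last estimate is uniform over polytopes with given facet normals, and it fails if the normals are unrestricted.
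\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generic system of $m$ polynomials in $m$ variables with Newton polytope $P$ has $m!\,|P|$ solutions in $(\C^*)^m$, where $|P|$ is the Euclidean volume \cite{Ku}. Shiffman and Zelditch \cite{SZ} discovered that the polytope also governs where the solutions lie. For the $\operatorname{SU}(m+1)$ ensemble conditioned on a large dilate $NP$, they spread uniformly over a {\it classically allowed region}, and only a vanishing proportion falls in the complementary {\it forbidden region}.

This theorem raises two questions. How many zeros does the forbidden region contain? And for which polytopes, other than dilates of a fixed one, does the theorem hold? We show that one number answers both: the ratio of perimeter to volume of the allowed region, measured at the natural length scale of the polynomials.

\subsection{Statement of results}
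Let $\Si\subset\R^m$ be the standard simplex and let $P\subset p\Si$ be a convex integral polytope. The degree $p$ is regarded as part of the data, and $NP$ is given the degree $Np$. Up to a constant factor, the random polynomials of \cite{SZ} are
$$f(z)=\sum_{\al\in P\cap\Z^m}a_\al\binom p\al^{1/2}z^\al ,$$
where $\binom p\al$ is the multinomial coefficient and the $a_\al$ are independent standard complex Gaussians. We write $\E_{|P_1,\dots,P_k}(Z_{f_1,\dots,f_k})$ for the expected zero current of $k$ independent polynomials of this kind, and $\E_{|P}$ when all the polytopes equal $P$. The Fubini--Study form, its moment map and the allowed region are
$$\om=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log(1+\|z\|^2),\qquad \mu(z)=\frac{(|z_1|^2,\dots,|z_m|^2)}{1+\|z\|^2},\qquad \acal_P=\mu^{-1}(\tfrac1pP^\circ).$$

\subsubsection{The point case}
Assume that $P$ has interior. Let $\delta_0(P)$ be the expected proportion of the zeros of $f_1,\dots,f_m$ in $(\C^*)^m$ that lie outside $\acal_P$, and let
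\begin{equation}\label{delta}
\delta(P)=\frac1{m!\,|P|}\ \sup_B\Big|\E_{|P}(Z_{f_1,\dots,f_m})(B)-\int_{B\cap\acal_P}p^m\om^m\Big|,
\end{equation}
where $B$ runs over the Borel subsets of $(\C^*)^m$. This is the total variation distance between the normalized expected zero distribution and the uniform distribution on $\acal_P$. Theorem 1.1 of \cite{SZ}, with its proof, gives $\delta(NP)\to0$ for each fixed $P$.

With $\nu$ the outer unit normal and $dS$ the Euclidean surface measure, we define
\begin{equation}\label{h}
\begin{gathered}
\sigma(x,\nu)^2=\sum_{j=1}^mx_j\nu_j^2-\frac{\langle x,\nu\rangle^2}p,\\
\Per(P)=\int_{\partial P}\sigma(x,\nu)\,dS,\qquad h(P)=\frac{\Per(P)}{|P|}.
\end{gathered}
\end{equation}
Facets contained in $\partial(p\Si)$ contribute nothing. The Fubini--Study gradient of $\langle p\mu,\nu\rangle$ has length $2\sqrt{\pi p}\,\sigma$, so the coarea formula gives
$$h(P)=\frac1{2\sqrt{\pi p}}\,\frac{\vol_{2m-1}(\partial\acal_P)}{\vol_{2m}(\acal_P)}.$$

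\begin{theo}\label{main}
For every $p\ge1$ and every convex integral polytope $P\subset p\Si$ with nonempty interior,
$$\Big|\delta(P)-\sqrt{\tfrac2\pi}\,h(P)\Big|+\Big|\delta_0(P)-\sqrt{\tfrac2\pi}\,h(P)\Big|\le C\Big(h(P)^2+\frac1p\Big),$$
where $C$ depends only on $m$.
\end{theo}

Nothing is assumed about the number of facets, their slopes, or the position of $P$ in $p\Si$. Neither error term can be omitted (see \S\ref{examples}). We can also say exactly when the Shiffman--Zelditch law holds.

\begin{theo}\label{iff}
Let $P_n\subset p_n\Si$ be any sequence of convex integral polytopes in $\R^m$ with nonempty interior. Then $\delta(P_n)\to0$ if and only if $h(P_n)\to0$. Moreover, there is a constant $C=C(m)$ such that
$$C^{-1}\min\{1,h(P)\}\le\delta(P)\le C\min\{1,h(P)\}\qquad\text{whenever } h(P)\ge C/p.$$
\end{theo}

Since $h(NP)=N^{-1/2}h(P)$, Theorem \ref{main} has the following consequence in the setting of \cite{SZ}.

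\begin{cor}\label{dilates}
For fixed $P$, the expected number of zeros in the forbidden region of $m$ random polynomials with Newton polytope $NP$ is
$$m!\sqrt{\tfrac2\pi}\,\Per(P)\,N^{m-1/2}+O(N^{m-1}).$$
The supremum in \eqref{delta}, taken for $NP$, has the same asymptotics.
\end{cor}

\subsubsection{Arbitrary codimension}
We now allow different polytopes $P_i\subset p_i\Si$ of any dimension, assuming only that $P_i\not\subset\partial(p_i\Si)$. Theorems 1.3 and 1.4 of \cite{SZ} attach to each of them a piecewise smooth $(1,1)$-form $\psi_{P_i}$, recalled in \S\ref{s-rate}. They state that $N^{-k}\E_{|NP_1,\dots,NP_k}(Z_{f_1,\dots,f_k})$ tends to $\psi_{P_1}\wedge\dots\wedge\psi_{P_k}$ in $L^1_{\rm loc}$.

Let $\ncal\subset\Z^m\sm\{0\}$ be finite. We call a polytope {\it of type $\ncal$} if it is an intersection of half-spaces with outer normals in $\ncal$. We write $\|\cdot\|_{L^1}$ for the Fubini--Study $L^1$ norm over all of $(\C^*)^m$.

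\begin{theo}\label{mixed}
Let $1\le k\le m$, and let $P_i\subset p_i\Si$ be convex integral polytopes of type $\ncal$ with $P_i\not\subset\partial(p_i\Si)$. Then
$$\big\|\E_{|P_1,\dots,P_k}(Z_{f_1,\dots,f_k})-\psi_{P_1}\wedge\dots\wedge\psi_{P_k}\big\|_{L^1}\le C\,p_1\cdots p_k\sum_{i=1}^kp_i^{-1/2},$$
where $C$ depends only on $m$ and $\ncal$.
\end{theo}

\begin{cor}\label{rate}
For fixed $P_1,\dots,P_k$,
$$\big\|N^{-k}\E_{|NP_1,\dots,NP_k}(Z_{f_1,\dots,f_k})-\psi_{P_1}\wedge\dots\wedge\psi_{P_k}\big\|_{L^1}=O(N^{-1/2}).$$
If all the $P_i$ equal one polytope $P\subsetneq p\Si$ with nonempty interior, then $N^{-1/2}$ is the exact order, for every $k$.
\end{cor}

In view of Theorem \ref{main}, one might hope that the constant in Theorem \ref{mixed} depends only on $m$. It does not. Even convergence can fail, for polytopes with $h\to0$.

\begin{prop}\label{counter}
Let $m=2$. There are convex integral polygons $P_n\subset p_n\Si$, with $p_n\to\infty$ and $h(P_n)=O(p_n^{-1/2})$, such that
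\begin{gather*}
\|\E_{|P_n}(Z_f)-\psi_{P_n}\|_{L^1}\ge p_n/C,\\
\|\E_{|P_n,\,p_n\Si}(Z_{f_1,f_2})-\psi_{P_n}\wedge\psi_{p_n\Si}\|_{L^1}\ge p_n^2/C .
\end{gather*}
\end{prop}

\subsection{Examples}\label{examples}

\subsubsection{Example 1: the square}
Let $P=[0,1]^2$ and $p=2$, as in the first example of \cite{SZ}. Then $\Per(P)=\sqrt2$. Of the $2N^2$ zeros of a system with polytope $NP$, an average of $\frac4{\sqrt\pi}N^{3/2}+O(N)$ lie in the forbidden region.

\subsubsection{Example 2: a truncated simplex}
Let $P=\{x\in p\Si:x_1\ge a\}$ with $1\le a<p$. Let $a^*=\E[X_1\mid X_1\ge a]$, where $X_1$ is binomial with $p$ trials and mean $a$. The first coordinate of the map $M$ of \S\ref{s-cov} is an increasing function of $x_1$ alone, so \eqref{deltas} gives
$$\delta_0=1-\Big(\frac{p-a^*}{p-a}\Big)^m,\qquad\text{while}\quad h=\frac{m\sqrt{a(1-a/p)}}{p-a}.$$
For $a=p/2$ this becomes
$$\delta_0=1-\Big[1+2^{-p}\binom p{p/2}\Big]^{-m}=\sqrt{\tfrac2\pi}\,h-\frac{m(m+1)}{\pi p}+O(p^{-3/2}).$$
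Thus the remainder in Corollary \ref{dilates} is optimal. For $a=1$ we get $h\sim m/p$ and $\delta_0\sim h/(e-1)$, so the term $1/p$ in Theorem \ref{main} is needed.

\subsubsection{Example 3: boxes}
For $P=\prod[a_j,a_j+L_j]\subset\frac p2\Si$, the ratio $h$ is comparable to $\sum\sqrt{a_j+L_j}/L_j$. The Shiffman--Zelditch law therefore holds for a sequence of such boxes exactly when $L_j/\sqrt{1+a_j}\to\infty$ for each $j$.

Now take $P=[0,a]^m$ and let $p\to\infty$. Then $h\to m/\sqrt a$ and $\delta_0\to1-(1-b_a)^m$, where $b_a=\PP(Y=a)/\PP(Y\le a)$ for a Poisson variable $Y$ of mean $a$. The classical formula $\PP(Y\le a)=\frac12+(\frac23+o(1))\PP(Y=a)$ gives $b_a=\sqrt{2/(\pi a)}-(4+o(1))/(3\pi a)$. So the term $h^2$ is needed as well.

\subsection{Methods of proof}
The expected zero current of one polynomial is the covariance matrix of a multinomial vector conditioned to lie in $P$. We estimate this matrix directly, without the polytope characters and stationary phase of \cite{SZ}, whose constants depend on $P$.

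For Theorem \ref{main}, conservation of the number of zeros lets us work inside $P$. We couple the multinomial vector to a Gaussian one and replace $P$ by its nearest supporting half-space. This replacement is inaccurate near the lower-dimensional faces, of which there may be arbitrarily many. We show that it is accurate on average. The integrated probability of leaving $P$ is bounded above by a flux through $\partial P$, the integrated probability of leaving the half-space is bounded below by the volume of a boundary layer, and the two bounds agree up to the required error.

For Theorem \ref{mixed}, the two currents have the same mass, so a lower bound for the covariance is enough. We prove a discrete inequality of Cram\'er--Rao type. Its defect is a combination of Jacobians, which the area formula integrates over all of $(\C^*)^m$.

\subsection{Outline and remarks}
Section \ref{s-back} contains the probabilistic formulas and estimates, and Section \ref{s-layer} the convex geometry. Theorems \ref{main} and \ref{iff} are proved in Section \ref{s-point}, and the remaining results in Section \ref{s-mixed}.

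\subsubsection{Earlier work}
The results of \cite{SZ} were extended to almost sure weak convergence by Shiffman \cite{Sh}. Bayraktar \cite{Ba} treated more general weights and coefficients, as did Bayraktar and Bojnik \cite{BB} in codimension one. Rates against smooth test forms, following Dinh and Sibony \cite{DS}, were obtained for sections vanishing along subvarieties by Coman, Marinescu and Nguy\^en \cite{CMN}. These results concern multiples of fixed data and the weak topology. The expansions in \cite{SZ} give rates in strong norms, but only on compact sets that avoid the interfaces, whereas the main term in Theorem \ref{main} comes from the interface.

The closest work on interfaces concerns the partial Bergman kernel rather than the zeros. Pokorny and Singer \cite{PS} found its distributional expansion in the toric case. Ross and Singer \cite{RS} and Zelditch and Zhou \cite{ZZ} proved an error function law across a fixed smooth interface with circle symmetry. The profile in Proposition \ref{profile} is the one obtained by formally applying $\partial\bar\partial\log$ to that law. In one variable, zeros near the edge were studied by Forrester and Honner \cite{FH}. We know of no earlier count of the forbidden zeros of a system, and no earlier form of the localization theorem that is uniform in the polytope.

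\subsubsection{Borrowed ideas}
The expression for the number of zeros as the volume of a moment image is standard; see \cite{MR}. Section \ref{s-layer} is in the spirit of uniform heat kernel estimates for convex domains \cite{vdB}, and Lemma \ref{coupling} is a quantile coupling in the manner of \cite{KMT}. In Section \ref{s-mixed}, the rounding argument comes from integer programming \cite{CGST}, the summation by parts is the one used in Stein's method, and the bound on weighted projections is a case of Stewart's theorem \cite{St}.

\subsubsection{Scope}
All of our results concern expected values in the Gaussian ensemble. When $h=O(1/p)$, Theorem \ref{main} gives only the upper bound $\delta=O(1/p)$. We do not compute the leading constant in Corollary \ref{rate}.

\section{Background}\label{s-back}

In Sections \ref{s-back}--\ref{s-point}, constants depend only on $m$ unless otherwise stated. For a point $x\in p\Si$ we put $x_0=p-\sum_{j\ge1}x_j$, and for a tangent vector $e$ we put $e_0=-\sum_{j\ge1}e_j$. Let $\ee^0=0,\ee^1,\dots,\ee^m$ be the vertices of $\Si$, and let $\ee^{il}=\ee^i-\ee^l$. Motion along $\ee^{il}$ increases $x_i$, decreases $x_l$, and fixes the other $x_j$, $0\le j\le m$.

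\subsection{Zero currents and covariances}\label{s-cov}
Write $z_j=e^{\rho_j/2+\sqrt{-1}\theta_j}$. To a symmetric matrix function $A(\rho)$ we associate the form
$[A]=\frac{\sqrt{-1}}{2\pi}\sum A_{jl}\,\frac{dz_j}{z_j}\wedge \frac{d\bar z_l}{\bar z_l}$. Then
$$[A_1]\wedge\dots\wedge[A_m]=(2\pi)^{-m}\,\dcal(A_1,\dots,A_m)\,d\rho\,d\theta .$$
Here $\dcal$ is the sum, over permutations $\varpi$, of the determinant of the matrix whose $j$-th row is the $j$-th row of $A_{\varpi(j)}$. Put
$$w(\al)=\binom p\al e^{\langle\rho,\al\rangle},\qquad u_P(\rho)=\log\sum_{\al\in P\cap\Z^m}w(\al).$$
Proposition 5.1 of \cite{SZ} states that
\begin{equation}\label{EZ}
\E_{|P_1,\dots,P_k}(Z_{f_1,\dots,f_k})=[D^2u_{P_1}]\wedge\dots\wedge[D^2u_{P_k}].
\end{equation}

Let $\PP_\rho$ be the probability measure on $P\cap\Z^m$ proportional to $w$. Its mean is $\nabla u_P$ and its covariance is $D^2u_P$. Put $x=p\mu(z)$, and let $X$ be a multinomial vector with $p$ trials and mean $x$. Then $\PP_\rho$ is the law of $X$ given $X\in P$. The unconditioned covariance of $X$ is
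\begin{equation}\label{Gamma}
\Ga(x)=\frac{\partial x}{\partial\rho}=\sum_{0\le i<l\le m}\frac{x_ix_l}p\,\ee^{il}\otimes\ee^{il}.
\end{equation}
We have $\langle\Ga(x)\nu,\nu\rangle=\sigma(x,\nu)^2$, which is concave in $x$, and $\langle\Ga(x)^{-1}e,e\rangle=\sum_{j=0}^me_j^2/x_j$.

If $P$ has interior, then $M(x):=\nabla u_P(\rho)$ is a diffeomorphism from $p\Si^\circ$ onto $P^\circ$ \cite[\S4.2]{F}. Its Jacobian is
\begin{equation}\label{J}
J(x)=\det\Cov(X\mid X\in P)\,/\det\Ga(x).
\end{equation}
By \eqref{EZ}, $\E_{|P}(Z_{f_1,\dots,f_m})=J\,p^m\om^m$. The measure $p^m\om^m$ pushes forward to $m!\,dx$, and $\int_{p\Si}J=|P|$. Hence
\begin{equation}\label{deltas}
\delta_0(P)=\frac1{|P|}\int_P(1-J)\,dx,\qquad\delta(P)=\frac1{|P|}\int_P(1-J)_+\,dx .
\end{equation}

\subsection{The rate function}\label{s-rate}
Let $H(y)=\sum_{j=0}^my_j\log(y_j/p)$, so that $\nabla H(x)=\rho$ and $D^2H=\Ga^{-1}$. The relative entropy $K(y,x)=H(y)-H(x)-\langle\nabla H(x),y-x\rangle$ satisfies the standard inequalities
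\begin{equation}\label{KL}
\sum_{j=0}^m(\sqrt{y_j}-\sqrt{x_j})^2\le K(y,x)\le\sum_{j=0}^m\frac{(y_j-x_j)^2}{x_j}.
\end{equation}

Suppose that $P\not\subset\partial(p\Si)$, and put
$$v_P(\rho)=\max_{y\in P}\,\big(\langle\rho,y\rangle-H(y)\big).$$
The maximum is attained at a unique point $q=q(\rho)\in P\cap p\Si^\circ$. It is characterized by the condition that $\tau:=\rho-\nabla H(q)$ lie in the normal cone to $P$ at $q$. These are the quantities $q(z)$ and $\tau_z$ of \cite{SZ}, and $v_P=p\log(1+\|e^{-\tau/2}\cdot z\|^2)+\langle q,\tau\rangle$ is the potential used there to define $\psi_P$. Thus
$$\psi_P=[D^2v_P],\qquad\psi_{NP}=N\psi_P,\qquad\psi_\Si=\om .$$
Since $H$ is strongly convex, the map $q=\nabla v_P$ is Lipschitz.

For fixed $\rho$ we define the convex function
\begin{equation}\label{I}
I(y)=v_P(\rho)-\langle\rho,y\rangle+H(y)=K(y,q)-\langle\tau,y-q\rangle .
\end{equation}
On $P$ we have $I(y)\ge K(y,q)$. So \eqref{KL} gives, for $y\in P$ and $0\le j\le m$,
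\begin{equation}\label{dev}
|\sqrt{y_j}-\sqrt{q_j}|\le\sqrt I,\qquad|y_j-q_j|\le2\sqrt{q_jI}+I,\qquad|y_j-q_j|\le2\sqrt{pI}.
\end{equation}
By Stirling's formula, there is a number $w_0$ independent of $\al$ such that
\begin{equation}\label{stirling}
\log w(\al)=w_0-I(\al)-\frac12\sum_{j=0}^m\log\frac{1+\al_j}{1+q_j}+O(1).
\end{equation}

\begin{lem}\label{conc}
Let $\Lambda(T)=\#\{\al\in P\cap\Z^m:I(\al)\le T\}$. Suppose that $T_0\ge1$ and that $\Lambda(T)\le A\,\Lambda(\frac79T)$ for all $T\ge T_0$. Then
$$\PP_\rho\big(I\ge\tfrac87T_0+s\big)\le Ce^{-s/2}\qquad(s\ge0),$$
where $C$ depends only on $m$ and $A$.
\end{lem}

\begin{proof}
Iteration gives $\Lambda(T)\le C(1+T)^C\Lambda(T_0)$ for all $T\ge0$. In particular $\Lambda(T_0)\ge1$. The function $\log(1+s^2)$ is $1$-Lipschitz, so by \eqref{dev} the sum in \eqref{stirling} is $O(\sqrt I)$. Hence $|\log w-w_0+I|\le\frac1{30}I+C$. Comparing with the weight of the set $\{I\le T_0\}$, we get
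$$\PP_\rho(T\le I<T+1)\le C(2+T)^Ce^{-\frac{29}{30}T+\frac{31}{30}T_0}\le Ce^{-\frac{14}{15}(T-\frac87T_0)}.$$
Now sum over $T\in\frac87T_0+s+\Z_{\ge0}$.
\end{proof}

We shall verify the hypothesis by contracting toward $q$ and rounding to the lattice. The next lemma bounds the cost of rounding.

\begin{lem}\label{round}
If $\beta\in p\Si^\circ$ is a convex combination of points $y\in p\Si$ with $|y-\beta|\le R$, then one of these points satisfies $I(y)\le I(\beta)+CR$.
\end{lem}

\begin{proof}
The corresponding average of $I(y)-I(\beta)$ equals that of $K(y,\beta)$. Since $y_j\ge0$, the average of $|y_j-\beta_j|$ is at most $2\beta_j$. So the average of $(y_j-\beta_j)^2$ is at most $CR\beta_j$, and \eqref{KL} applies.
\end{proof}

\begin{lem}\label{Jbound}
There are constants $L$ and $C$ such that $J(x)\le C$ whenever $x\in P^\circ$ and the Euclidean distance from $M(x)$ to $\partial P$ is at least $L$.
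\end{lem}

\begin{proof}
Here $q=x$. Put $y=M(x)$, assume $L>3\sqrt m$, and let $\al\in P\cap\Z^m$. The point $\frac13(\al+x+y)$ is a convex combination of the vertices $\al'$ of a unit lattice cube. Therefore $y$ is a convex combination of the points $y'=3\al'-\al-x$. These lie within $3\sqrt m$ of $y$, hence in $P$. By Lemma \ref{round}, one of them has $I(y')\le I(y)+C_1$, and we may take $C_1\ge2$. The corresponding lattice point $\al'=\frac13(\al+x+y')$ lies in $P$ and satisfies
$$I(\al')\le\tfrac13\big(I(\al)+I(y)+C_1\big).$$
The map $\al\mapsto\al'$ is at most $7^m$-to-one. So Lemma \ref{conc} applies with $A=7^m$ and $T_0=\frac34(I(y)+C_1)$. Since $y$ is the mean of $\PP_\rho$, Jensen's inequality gives
$$I(y)\le\E_\rho I\le\tfrac87T_0+C\le\tfrac67I(y)+C .$$
Thus $I(y)$, $T_0$ and $\E_\rho I^2$ are bounded independently of $L$.

We have $y_j\ge L$ for all $j$. If $L$ is large, the first inequality of \eqref{dev} now gives $x_j\ge1$. The second then bounds $\E_\rho\sum_j(\al_j-x_j)^2/x_j$. This bounds the trace of the positive matrix $\Ga^{-1/2}D^2u_P\,\Ga^{-1/2}$, whose determinant is $J$.
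\end{proof}

\subsection{A Gaussian coupling}
Let $m'=\binom{m+1}2$. For $g=(g_{il})\in\R^{m'}$ consider the vector field
\begin{equation}\label{V}
V_g(x)=\sum_{0\le i<l\le m}g_{il}\sqrt{x_ix_l/p}\ \ee^{il}.
\end{equation}
By \eqref{Gamma}, the linear functional $g\mapsto\langle V_g(x),\nu\rangle$ has norm $\sigma(x,\nu)$. Let $G$ be a standard Gaussian vector in $\R^{m'}$. Then $V_G(x)$ has covariance $\Ga(x)$.

\begin{lem}\label{coupling}
For $x\in p\Si^\circ$, the multinomial vector $X$ can be realized as a function of $x$ and $G$ in such a way that
$$|X-x-V_G(x)|\le C_0(1+|G|)^2 .$$
\end{lem}

\begin{proof}
First let $Y$ be binomial with parameters $n\ge1$ and $b\in(0,1)$. For $0\le y\le n$ put
$$\zeta(y)=\operatorname{sgn}(y-nb)\Big(2y\log\frac y{nb}+2(n-y)\log\frac{n-y}{n-nb}\Big)^{1/2}.$$
Let $\Phi$ be the standard normal distribution function. The theorem of Zubkov and Serov \cite{ZS} gives
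$$\PP(Y\le k-1)\le\Phi(\zeta(k))\le\PP(Y\le k)\qquad(1\le k\le n-1).$$
Realize $Y$ as the quantile transform of a standard normal variable $Z$. Let $y$ solve $\zeta(y)=Z$; if $Z$ is outside the range of $\zeta$, let $y$ be the corresponding endpoint of $[0,n]$. Then $|Y-y|\le1$.

Put $a=y-nb$ and $s=nb(1-b)$. The function $y(n-y)/n$ is $1$-Lipschitz, so Taylor's formula gives $a^2=s'\zeta(y)^2$ with $|s'-s|\le|a|$. If $\zeta(y)=Z$, it follows that $|a-\sqrt sZ|\le Z^2$. In the endpoint case $s\le|a|$, so $Z^2\ge\zeta(y)^2\ge|a|/2$. Then $a$ and $\sqrt sZ$ have the same sign and are at most $2Z^2$ in size. In both cases, and trivially for $n=0$,
\begin{equation}\label{bin}
\big|Y-nb-\sqrt{nb(1-b)}\,Z\big|\le1+2Z^2 .
\end{equation}

For the multinomial law, we may assume by symmetry that $x_0\ge p/(m+1)$. Put $n_j=p-\sum_{1\le i<j}X_i$, $\bar n_j=\E n_j\ge x_0$ and $b_j=x_j/\bar n_j$. Given its predecessors, $X_j$ is binomial with parameters $n_j,b_j$. Generate it as above from the $j$-th coordinate of a standard Gaussian vector $Z\in\R^m$. The variables $\Delta_j=X_j-n_jb_j$ are uncorrelated, with variances $s_j=\bar n_jb_j(1-b_j)$, and
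$$X_j-x_j=\Delta_j-b_j\sum_{1\le i<j}(X_i-x_i).$$
So $X-x$ is a linear function of $(\Delta_j)$ with bounded coefficients. By \eqref{bin},
$$|n_j-\bar n_j|\le\min\{p,\ C\sqrt p\,|Z|+C(1+|Z|^2)\}\le C\sqrt p\,(1+|Z|).$$
Hence $|\sqrt{n_j}-\sqrt{\bar n_j}|\le C(1+|Z|)$, and $\Delta_j=\sqrt{s_j}\,Z_j+O(1+|Z|^2)$. It follows that $X-x=AZ+O(1+|Z|^2)$ for a matrix $A$ with $AA^t=\Ga(x)$. Finally take $Z=A^{-1}V_G(x)$, which is standard Gaussian and satisfies $|Z|\le|G|$.
\end{proof}

\section{The boundary layer of a polytope}\label{s-layer}

In this section and the next, $P$ has interior. For a facet $F$, let $\nu_F$ be its outer unit normal. Let $\ell_F$ be the signed Euclidean distance to its hyperplane, positive on $P^\circ$. Let $c$ be the centroid of $P$. For $x\in P^\circ$ we define
\begin{equation}\label{t}
t(x)=\min_F\frac{\ell_F(x)}{\sigma(x,\nu_F)},\qquad\ep(x)=\sum_{j=0}^mx_j^{-1/2},\qquad r=t(c),\qquad\ecal=\frac{|P|}{r^2}.
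\end{equation}
Thus $t(x)$ is the distance to $\partial P$ in standard deviations, and $r$ serves as an inradius. All of our error terms will be $O(\ecal)$. We write $P_\la=c+\la(P-c)$. Decomposing $P$ into pyramids with apex $c$ gives
\begin{equation}\label{cone}
\sum_F\int_F\ell_F(c)\,dS=m|P|.
\end{equation}

\subsection{The inradius}
Fix an index $l_0$ with $c_{l_0}\ge p/(m+1)$. For every $\nu$,
\begin{equation}\label{sigmac}
\frac1{m+1}\sum_{i\ne l_0}c_i\langle\nu,\ee^{il_0}\rangle^2\le\sigma(c,\nu)^2\le\sum_{i\ne l_0}c_i\langle\nu,\ee^{il_0}\rangle^2 .
\end{equation}
The first inequality follows from \eqref{Gamma}. The second holds because a variance is at most the second moment about any point.

\begin{lem}\label{inradius}
Let $F$ be a facet and let $0\le j\le m$.
\begin{enumerate}
\item[i)] On $P$ we have $x_j\le(m+1)c_j$, $\ell_F(x)\le(m+1)\ell_F(c)$ and $\sigma(x,\nu_F)\le C\ell_F(c)/r$.
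\item[ii)] On $P^\circ$ we have $x_j\ge t(x)^2/2$. Also $\ell_F(c)\ge r^2/C$, and $\partial P$ has Euclidean area at most $C\ecal$.
\item[iii)] $h\le C/r$ and $1/r\le C(h+p^{-1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Minkowski's theorem on centroids, $c-\frac1m(x-c)\in P$ for all $x\in P$. So a nonnegative concave function on $P$ is at most $m+1$ times its value at $c$. Apply this to $x_j$, $\ell_F$ and $\sigma^2$.

(ii) The image of the unit ball under $y\mapsto x+t(x)\Ga(x)^{1/2}y$ lies in $P\subset p\Si$. If $x_j$ is the smallest coordinate, it follows that
$$x_j\ge t(x)\sqrt{x_j(1-x_j/p)}\ge t(x)\sqrt{x_j/2}.$$
This proves the first claim. In particular all $c_i\ge r^2/2$, so \eqref{sigmac} gives $\ell_F(c)\ge r\sigma(c,\nu_F)\ge r^2/C$. The area bound follows from \eqref{cone}.

(iii) The first inequality follows from (i) and \eqref{cone}. For the second, we may assume that $r/\sqrt p$ is small. Let $F$ attain the minimum defining $t(c)$. By \eqref{sigmac}, there is an index $i$ such that $e=\ee^{il_0}$ satisfies
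\begin{equation}\label{thin}
\sqrt{c_i}\,|\langle\nu_F,e\rangle|\ge\sigma(c,\nu_F)/\sqrt m .
\end{equation}
By (i), every chord $[x,x+\la e]$ of $P$ has $\la\le Cr\sqrt{c_i}\le c_{l_0}/4$. So the projection of $P$ to $e^\perp$ has volume at least $|P|/(Cr\sqrt{c_i})$, and the same is true for $P_{1/2}$.

If a maximal chord in the direction $e$ meets $P_{1/2}$, its forward endpoint $b$ has $b_i\ge c_i/2$ and $b_{l_0}\ge c_{l_0}/4$. Then $\sigma(b,\nu)\ge\sqrt{c_i}\,|\langle\nu,e\rangle|/C$ by \eqref{Gamma}. Integration over these endpoints gives $\Per(P)\ge|P|/(Cr)$.
\end{proof}

The Gaussian approximation is poor near $\partial(p\Si)$, where $\ep$ is large. The next lemma shows that this affects little of the perimeter.

\begin{lem}\label{weighted}
For $\frac12\le\la<1$ we have $\int_{\partial P_\la}\sigma(x,\nu)\,\ep(x)\,dS\le C\ecal$.
\end{lem}

\begin{proof}
By \eqref{Gamma} it suffices to bound the integral of $\sqrt{x_ix_l/p}\,|\langle\nu,\ee^{il}\rangle|\,x_j^{-1/2}$ for each $i,l,j$. If $j\in\{i,l\}$, the integrand is at most $\sqrt2$, and we use the area bound.

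Otherwise $m\ge2$, and $x_j$ is constant along $\ee^{il}$. It therefore defines a nonnegative affine function on the projection $Q$ of $P_\la$ along $\ee^{il}$. This function is at least $(1-s)c_j$ on the image of $Q$ under the homothety of ratio $s$ about the projection of $c$. So the mean of $x_j^{-1/2}$ over $Q$ is at most
$$c_j^{-1/2}\int_0^1(m-1)s^{m-2}(1-s)^{-1/2}\,ds\le C/r .$$
The measure $|\langle\nu,\ee^{il}\rangle|\,dS$ projects to a constant multiple of Lebesgue measure on $Q$. Since $x_ix_l\le Cc_ic_l$, the integral is at most
$$\frac Cr\int_{\partial P_\la}\sqrt{c_ic_l/p}\,|\langle\nu,\ee^{il}\rangle|\,dS\le\frac Cr\int_{\partial P}\sigma(c,\nu)\,dS .$$
This is $O(\ecal)$ by \eqref{cone}.
\end{proof}

\subsection{Two volume estimates}
With $C_0$ as in Lemma \ref{coupling}, let $\Omega_g$ be the set of $x\in P^\circ$ such that the closed ball with center $x+V_g(x)$ and radius $C_0(1+|g|)^2$ is not contained in $P$.

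\begin{lem}\label{exit}
For every $g\in\R^{m'}$,
\begin{gather*}
|\Omega_g|\le\int_{\partial P}\langle V_g,\nu\rangle_+\,dS+C(1+|g|)^2\ecal,\\
\int_{\Omega_g}\min\{1,\ep\}\,dx\le C(1+|g|)^2\ecal .
\end{gather*}
\end{lem}

\begin{proof}
Let $\vartheta=C_2(1+|g|)^2/r^2$, with $C_2\ge2$ large. If $\vartheta>\frac12$, both bounds are trivial. Otherwise put $P'=P_{1-\vartheta}$. Since $|P\sm P'|\le m\vartheta|P|$, we need only consider $\Omega_g\cap P'$. By Lemma \ref{inradius}(ii), the points of $P'$ satisfy
\begin{equation}\label{deep}
\sqrt{x_j}\ge1+|g|,\qquad\ell_F(x)\ge C_2(1+|g|)^2/C .
\end{equation}

Consider an integral curve of $V_g$ that stays in $P'$ for a time at most $1$. Along it $|\dot x_j|\le|g|\sqrt{x_j}$, so each $\sqrt{x_j}$ changes by at most $|g|/2$. Consequently $V_g$ changes by at most $C|g|^2$, and $\ep$ changes by at most a factor $2$. If the curve from $x$ stays in $P'$ until time $1$, its endpoint is within $C|g|^2$ of $x+V_g(x)$. For $C_2$ large, \eqref{deep} then shows that $x\notin\Omega_g$.

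Let $\phi_s$ be the flow of $V_g$. We conclude that almost every point of $\Omega_g\cap P'$ has the form $\phi_{-s}(b)$, where $0\le s\le1$, $b$ is interior to a facet of $P'$, $\langle V_g(b),\nu\rangle\ge0$, and the connecting curve lies in $P'$. On this curve, \eqref{V} and \eqref{deep} give $|\operatorname{div}V_g|\le C|g|\,\ep(b)\le C$. By Liouville's formula, the Jacobian of $(b,s)\mapsto\phi_{-s}(b)$ is at most
$$\langle V_g(b),\nu\rangle\,\big(1+C|g|\,\ep(b)\big).$$
Since $\langle V_g,\nu\rangle\le|g|\sigma$, Lemma \ref{weighted} now gives the second assertion, together with
$$|\Omega_g\cap P'|\le\int_{\partial P'}\langle V_g,\nu\rangle_+\,dS+C|g|^2\ecal .$$

It remains to replace $\partial P'$ by $\partial P$. Let $b\in F$ and $b'=b+\vartheta(c-b)$. By Lemma \ref{inradius}(i), $|b_i'b_l'-b_ib_l|\le C\vartheta c_ic_l$. Hence
$$|\langle V_g(b')-V_g(b),\nu_F\rangle|\le C|g|\sqrt\vartheta\,\sigma(c,\nu_F)\le C(1+|g|)^2\ell_F(c)/r^2,$$
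and \eqref{cone} completes the proof.
\end{proof}

\begin{lem}\label{layer}
There is a constant $C_3$ such that, for all $s>0$,
$$\Delta(s):=|\{t<s\}|-s\Per(P)+C_3s^2\ecal\ge0 .$$
Moreover, $\int_P\min\{1,\ep\}\,e^{-t}\,dx\le C\ecal$.
\end{lem}

\begin{proof}
For $b\in F$ put $a=s\,\sigma(b,\nu_F)/\ell_F(c)$, so that $a\le Cs/r$. Let $x=b+\vartheta(c-b)$. By concavity, $\sigma(x,\nu_F)\ge(1-\vartheta)\sigma(b,\nu_F)$, while $\ell_F(x)=\vartheta\ell_F(c)$. Hence $t(x)<s$ for $0<\vartheta<a/(1+a)$. The volume element is $\ell_F(c)(1-\vartheta)^{m-1}d\vartheta\,dS(b)$, and so
$$|\{t<s\}|\ge\sum_F\int_F\ell_F(c)\,\frac{1-(1+a)^{-m}}m\,dS\ge\sum_F\int_F\ell_F(c)\Big(a-\frac{m+1}2a^2\Big)dS .$$
The first claim follows from \eqref{cone}.

If $t(x)<s$, then $x+V_g(x)\notin P$ for one of the $2m'$ vectors $g$ of length $s\sqrt{m'}$ on the coordinate axes. By Lemma \ref{exit}, $\int_{\{t<s\}}\min\{1,\ep\}\le C(1+s)^2\ecal$. Integrate this against $e^{-s}ds$.
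\end{proof}

\section{The point case: proofs of Theorems \ref{main} and \ref{iff}}\label{s-point}

\subsection{The density in the allowed region}
The variance of a standard normal variable conditioned to be at most $s$ is
$$\kappa(s)=1+(\log\Phi)''(s)\in(0,1).$$
This function describes the density of zeros throughout the allowed region.

\begin{prop}\label{profile}
We have
$$\int_P|J-\kappa(t)|\,dx\le C\ecal,\qquad\int_P(1-\kappa(t))\,dx=\sqrt{\tfrac2\pi}\,\Per(P)+O(\ecal).$$
\end{prop}

By \eqref{deltas}, the proposition shows that $\delta$ and $\delta_0$ both equal $\sqrt{2/\pi}\,h+O(r^{-2})$. Theorem \ref{main} then follows from Lemma \ref{inradius}(iii).

\begin{proof}
For $x\in P^\circ$, let $F$ be the first facet (in some fixed order) attaining the minimum in $t(x)$. Using the coupling of Lemma \ref{coupling}, define the events
$$A_x=\{X\notin P\},\qquad B_x=\{\ell_F(x+V_G(x))<0\},\qquad U_x=\{x\in\Omega_G\}.$$
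Then $A_x\cup B_x\subset U_x$. Also $B_x=\{\langle G,\mathbf n\rangle>t(x)\}$ for a unit vector $\mathbf n$ depending on $x$. Let $W=(1+|G|)^4$, and let $G_1$ be one coordinate of $G$.

\smallskip
{\it Step 1: comparison of the events.} Rotation invariance and Lemma \ref{exit} give
\begin{align*}
\int_P\E[W;B_x]\,dx&=\E\big[W\,|\{t<G_1\}|\big],\\
\int_P\E[W;U_x]\,dx&=\E\big[W\,|\Omega_G|\big]\le\Per(P)\,\E[W(G_1)_+]+C\ecal .
\end{align*}
Subtracting, we obtain
\begin{equation}\label{squeeze}
\int_P\E[W;U_x\sm B_x]\,dx+\E[W\Delta(G_1);G_1>0]\le C\ecal .
\end{equation}
By Lemma \ref{layer} both terms are nonnegative, so each is $O(\ecal)$.

We have $1/\sigma(x,\nu_F)\le\|\Ga(x)^{-1/2}\|\le C\ep(x)$. On $B_x\sm A_x$, Lemma \ref{coupling} therefore gives
$$t<\langle G,\mathbf n\rangle\le t+C\ep\,(1+|G|)^2 .$$
The part of this set in the shell $n-1\le|G|<n$ has Lebesgue measure at most $C\ep\,n^{m'+1}$, and it is empty unless $n>t$. Summing against the Gaussian density gives the first of the bounds
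\begin{equation}\label{slab}
\E[W;B_x\sm A_x]\le C\ep\,e^{-t},\qquad\E[W;B_x]\le Ce^{-t};
\end{equation}
the second is clear. Put
$$\Xi(x)=\E[W;U_x\sm B_x]+\min\{1,\ep(x)\}\,e^{-t(x)}.$$
By \eqref{squeeze} and Lemma \ref{layer}, $\int_P\Xi\le C\ecal$.

\smallskip
{\it Step 2: points where $\Xi$ is small.} Suppose that $\Xi(x)\le\Xi_0$, a small constant. Then $\ep(x)\le1$, since otherwise Lemma \ref{inradius}(ii) would give $t(x)\le C$ and $\Xi(x)\ge e^{-C}$. Put $\xi=\Ga^{-1/2}(X-x)$ and $Z=\Ga^{-1/2}V_G(x)$. Then $|Z|\le|G|$ and $|\xi-Z|\le C\ep(1+|G|)^2$. For a monomial $Q$ of degree at most $2$ we thus have
$$\E Q(\xi)=\E Q(Z),\qquad|Q(\xi)|\le CW,\qquad|Q(\xi)-Q(Z)|\le C\ep W .$$
Passing to complements and using \eqref{slab}, we get
$$\big|\E[Q(\xi);A_x^c]-\E[Q(Z);B_x^c]\big|\le C\,\E[W;A_x\triangle B_x]+C\ep\,\E[W;B_x]\le C\,\Xi(x).$$
Since $\PP(B_x^c)\ge\frac12$ and $\Xi_0$ is small, the matrices $\Cov(\xi\mid A_x^c)$ and $\Cov(Z\mid B_x^c)$ differ by $O(\Xi(x))$. The first has determinant $J(x)$. The second has eigenvalues $\kappa(t(x)),1,\dots,1$. Hence $|J-\kappa(t)|\le C\,\Xi$ at $x$.

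\smallskip
{\it Step 3: the remaining points.} The set $\{\Xi>\Xi_0\}$ has volume $O(\ecal)$, and we must bound the integral of $J$ over it. Where $M(x)$ is at distance at least $L$ from $\partial P$, we have $J\le C$ by Lemma \ref{Jbound}. The integral of $J$ over the rest is the volume of its image under $M$. This image lies in $P$, within distance $L$ of $\partial P$. By convexity its volume is at most $L$ times the area of $\partial P$, which is $O(\ecal)$. This proves the first assertion.

\smallskip
{\it Step 4: the main term.} For $s\ge0$ we have $|\kappa'(s)|\le C(1+s)^2\Phi'(s)$. So \eqref{squeeze} gives $\int_0^\infty|\kappa'|\,\Delta\,ds\le C\ecal$, and
$$\int_P(1-\kappa(t))\,dx=\int_0^\infty\kappa'(s)\,|\{t<s\}|\,ds=\Per(P)\int_0^\infty s\kappa'(s)\,ds+O(\ecal).$$
The last integral equals $\int_0^\infty(1-\kappa)\,ds=(\log\Phi)'(0)=\sqrt{2/\pi}$.
\end{proof}

\subsection{Thin polytopes}
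When $r$ is bounded, the zeros cannot be confined uniformly to the allowed region.

\begin{prop}\label{lower}
For each $R>0$ there is a constant $C=C(m,R)$ such that $\delta(P)\ge1/C$ whenever $P\ne p\Si$ and $r\le R$.
\end{prop}

\begin{proof}
Since $J>0$, each $P\ne p\Si$ has $\delta(P)>0$. There are finitely many polytopes of each degree, so we may assume that $p$ is large in terms of $m$ and $R$.

Choose $F$ and $i$ as in \eqref{thin}. Put $\zeta=\pm\nu_F/\sigma(c,\nu_F)$, with the sign chosen so that $\langle\zeta,\ee^{il_0}\rangle\ge(mc_i)^{-1/2}$. The oscillation of $\langle\zeta,\cdot\rangle$ on $P$ is at most $b:=(m+1)R$. Put $\la_0=17m(m+1)b$. For $x\in P_{1/2}$ with logarithmic coordinate $\rho$, let $x(\la)$ be the point with coordinate $\rho+\la\zeta$.

We claim that $x(\la_0)\notin P$. Suppose otherwise. The function $\varphi(\la)=\langle\zeta,x(\la)-x\rangle$ has derivative $\sigma(x(\la),\zeta)^2\ge0$, so $\varphi\le b$ on $[0,\la_0]$. On this interval,
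$$K(x(\la),x)+K(x,x(\la))=\la\varphi(\la)\le\la_0b .$$
As $x_{l_0}\ge p/(2m+2)$ is large, \eqref{KL} gives $x_{l_0}(\la)\ge x_{l_0}/2$. The ratio $x_i(\la)/x_{l_0}(\la)$ increases with $\la$, so also $x_i(\la)\ge x_i/2$. By \eqref{Gamma},
$$\varphi'(\la)\ge\frac{c_ic_{l_0}}{16p}\,\langle\zeta,\ee^{il_0}\rangle^2\ge\frac1{16m(m+1)}.$$
Thus $\varphi(\la_0)>b$, a contradiction.

Next, $\PP_{\rho+\la_0\zeta}\ge e^{-\la_0b}\,\PP_\rho$ as measures. A variance is the minimum of the second moments about all points, so $D^2u_P(\rho+\la_0\zeta)\ge e^{-\la_0b}D^2u_P(\rho)$. The expected density of zeros in the variable $\rho$ is $m!\det D^2u_P$, and the expected proportion of zeros over $P_{1/2}$ is at least $2^{-m}-\delta$. Translation by $\la_0\zeta$ carries this set into the forbidden region. Therefore
$$\delta\ge\delta_0\ge e^{-m\la_0b}(2^{-m}-\delta),$$
which bounds $\delta$ from below.
\end{proof}

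\begin{proof}[Proof of Theorem \ref{iff}]
If $h(P)\ge h_0>0$, then $P\ne p\Si$ and $r\le C/h_0$. Proposition \ref{lower} then bounds $\delta(P)$ from below in terms of $m$ and $h_0$. This proves that $h(P_n)\to0$ is necessary. It also proves the two-sided bound, because Theorem \ref{main} gives $h/2\le\delta\le h$ for $C/p\le h\le h_0$ when $h_0$ is small and $C$ is large.

Conversely, suppose that $h(P_n)\to0$. Along a subsequence with $p_n\to\infty$, Theorem \ref{main} gives $\delta(P_n)\to0$. Along a subsequence with $p_n$ bounded, we eventually have $h(P_n)=0$, so that $P_n=p_n\Si$ and $\delta(P_n)=0$.
\end{proof}

\section{Arbitrary codimension}\label{s-mixed}

Constants may now depend on $\ncal$. Let $P\not\subset\partial(p\Si)$ be a convex integral polytope of type $\ncal$ in $p\Si$. We write
$$P=\{x:\ell_a(x)\ge0\text{ for all }a\},\qquad\ell_a(x)=b_a-\langle x,\nu_a\rangle .$$
The list $(\ell_a)$ consists of one supporting function for each element of $\ncal$, together with $x_0,\dots,x_m$. Thus the $\nu_a$ are fixed lattice vectors, and $0\le\ell_a\le Cp$ on $P$.

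The hyperplanes $\nu_a^\perp$ divide $\R^m$ into a fan of pointed rational cones. Let $\mathcal G$ be the finite set of primitive generators of its rays. Apply Carath\'eodory's theorem in the smallest cone containing a given vector $e$. This yields a sum of at most $m$ terms,
\begin{equation}\label{conformal}
e=\sum_i\la_i\ga^i,\qquad\la_i>0,\quad\ga^i\in\mathcal G,
\end{equation}
in which each $\langle\ga^i,\nu_a\rangle$ either vanishes or has the sign of $\langle e,\nu_a\rangle$. In particular it vanishes when $\langle e,\nu_a\rangle$ does, and $\la_i|\ga^i_j|\le|e_j|$ for $0\le j\le m$.

\begin{lem}\label{moments}
For each $n\ge1$, $\E_\rho I^n$ is bounded uniformly in $\rho$, $p$ and $P$.
\end{lem}

\begin{proof}
We first show that each $\beta\in P$ is a convex combination of lattice points of $P$ within distance $C$ of $\beta$. Let $\varphi$ be a linear function and let $y$ be a vertex minimizing it on $P$. Decompose $\beta-y$ as in \eqref{conformal}. If $0\le\la_i'\le\la_i$, then $y+\sum\la_i'\ga^i\in P$, because each $\ell_a$ takes there a value between $\ell_a(y)$ and $\ell_a(\beta)$. Hence $\varphi(\ga^i)\ge0$. The lattice point $\al'=y+\sum\lfloor\la_i\rfloor\ga^i\in P$ thus satisfies $|\al'-\beta|\le C$ and $\varphi(\al')\le\varphi(\beta)$. As $\varphi$ is arbitrary, the claim follows by separation.

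Given $\al\in P\cap\Z^m$, apply this and Lemma \ref{round} to $\beta=\frac12(\al+q)$. We obtain $\al'\in P\cap\Z^m$ with $I(\al')\le\frac12I(\al)+C$, and the map $\al\mapsto\al'$ has fibers of bounded size. So Lemma \ref{conc} applies with bounded $A$ and $T_0$.
\end{proof}

\subsection{A lower bound for the covariance}
Fix $\rho$, and give $\R^m$ the inner product
$$(e,f)=\langle\Ga(q)^{-1}e,f\rangle=\sum_{j=0}^m\frac{e_jf_j}{q_j},\qquad\|e\|=(e,e)^{1/2}.$$
Let $Y_e=(e,\al-q)$, regarded as a random variable under $\PP_\rho$. We measure the influence of the $a$-th constraint by
\begin{equation}\label{eta}
\eta_a=\eta(\ell_a(q)),\qquad\eta(\ell)=\min\{1,\ p\ell^{-2}+\ell^{-1/2}\},\qquad\eta(0)=1 .
\end{equation}
For $0\le s<1$ let
$$T_s=\{e:\langle e,\nu_a\rangle=0\text{ whenever }\eta_a>s\}.$$
These subspaces increase with $s$, and $T_0=\{0\}$. They lie in the tangent space $T$ of the open face containing $q$. Let $\Pi_s$ and $\Pi$ be the projections onto $T_s$ and $T$ that are orthogonal for $(\cdot,\cdot)$. We write $\sd$ for the standard deviation.

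\begin{lem}\label{stein}
There is a constant $s_*>0$ such that, for $0<s\le s_*$, $e\in T_s$ and $f\in\R^m$,
$$\sd(Y_e)\le C\|e\|,\qquad|\Cov(Y_e,Y_f)-(e,f)|\le Cs\,\|e\|\sd(Y_f).$$
\end{lem}

\begin{proof}
In \eqref{conformal} we have $\ga^i\in T_s$ and $\|\la_i\ga^i\|\le\|e\|$. So we may assume that $e=\ga\in\mathcal G\cap T_s$. Call $a$ {\it relevant} if $\langle\ga,\nu_a\rangle\ne0$. For relevant $a$ we have $\ell_a(q)\ge\max\{\sqrt{p/s},s^{-2}\}$. In particular $q_j\ge s^{-2}$ whenever $\ga_j\ne0$. Together with \eqref{dev}, this gives
$$\ell_a(q)^{-1}\le p^{-1/2}\le\|\ga\|\le Cs,\qquad|Y_\ga|\le C\|\ga\|(1+I).$$
The first assertion follows from Lemma \ref{moments}.

Fix a Lipschitz function $\chi_0:\R\to[0,1]$ that equals $1$ on $[\frac34,\frac54]$ and vanishes outside $[\frac12,\frac32]$. Put
$$\chi(y)=\prod_{a\text{ relevant}}\chi_0\big(\ell_a(y)/\ell_a(q)\big).$$
Let $s_*$ be small. Suppose that $\al\in P$ and that $\chi(\al)$ or $\chi(\al+\ga)$ differs from $1$. Then $|\langle\al-q,\nu_a\rangle|\ge\ell_a(q)/8$ for some relevant $a$, and \eqref{dev} gives $1\le CsI(\al)$. Hence
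\begin{equation}\label{cut}
|1-\chi(\al+\ga)|\le CsI,\qquad|\chi(\al+\ga)-\chi(\al)|\le Cs\|\ga\|I .
\end{equation}

Now let $\al\in\Z^m$ satisfy $\chi(\al+\ga)\ne0$. The relevant $\ell_a$ are positive at both $\al$ and $\al+\ga$, and the others agree at these points. So $\al\in P$ if and only if $\al+\ga\in P$. Assume this is the case. Since $\ga\in T$, we have $\langle\tau,\ga\rangle=0$, that is, $e^{\langle\rho,\ga\rangle}=\prod_{j=0}^mq_j^{\ga_j}$. Therefore
$$\frac{w(\al+\ga)}{w(\al)}=\prod_{j=0}^m\frac{q_j^{\ga_j}\,\al_j!}{(\al_j+\ga_j)!}=1-Y_\ga+O\big(\|\ga\|^2(1+I)^2\big).$$
To get the last equality, expand the boundedly many factors $\big(1+(\al_j-q_j+O(1))/q_j\big)^{\pm1}$, whose bases lie in $[\frac13,\frac53]$, and use \eqref{dev}.

For $\al\in P\cap\Z^m$ put $R(\al)=\chi(\al+\ga)\,w(\al+\ga)/w(\al)$, taken to be $0$ when $\chi(\al+\ga)=0$. By the last display and \eqref{cut},
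$$\chi-R=Y_\ga+O\big(s\|\ga\|(1+I)^2\big),\qquad\E_\rho R=1+O(s).$$
Let $\varphi=Y_f-\E_\rho Y_f$. Shifting the summation variable by $\ga$ gives $\E_\rho[\varphi\chi]=\E_\rho[(\varphi+(\ga,f))R]$. By the Cauchy--Schwarz inequality and Lemma \ref{moments},
$$(\ga,f)\,\E_\rho R=\E_\rho[\varphi(\chi-R)]=\Cov(Y_\ga,Y_f)+O\big(s\|\ga\|\sd(Y_f)\big).$$
Divide by $\E_\rho R$ and use $|\Cov(Y_\ga,Y_f)|\le C\|\ga\|\sd(Y_f)$.
\end{proof}

\begin{prop}\label{CR}
There is a measurable symmetric matrix function $B(\rho)$ such that, almost everywhere,
\begin{enumerate}
\item[i)] $0\le B\le D^2u_P$ and $B\le D^2v_P$;
\item[ii)] each row of $D^2v_P-B$ is a linear combination of the vectors $\eta_a\nabla_\rho(\ell_a\circ q)$ with coefficients bounded by $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s_1<\dots<s_n$ be the values of the $\eta_a$ that do not exceed $s_*$, and let $s_0=0$. Note that $n\le C$. Decompose $f\in\R^m$ orthogonally as $f'+\sum_{i=1}^nf^i$, where $f^i=(\Pi_{s_i}-\Pi_{s_{i-1}})f$. For $i\le l$, Lemma \ref{stein} gives
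\begin{gather*}
|\Cov(Y_{f^i},Y_{f^l})-(f^i,f^l)|\le Cs_i\|f^i\|\|f^l\|\le C\big(s_i\|f^i\|^2+s_l\|f^l\|^2\big),\\
2|\Cov(Y_{f^i},Y_{f'})|\le Cs_i\|f^i\|\sd(Y_{f'})\le\tfrac1n\Var Y_{f'}+Cs_i\|f^i\|^2 .
\end{gather*}
Hence $\Var Y_f\ge\sum_i(1-C_4s_i)\|f^i\|^2$. The same $C_4$ works if $s_*$ is decreased, so we may assume $s_*\le1/C_4$. Then
$$\Var Y_f\ge\sum_i\Big(1-\frac{s_i}{s_*}\Big)\|f^i\|^2=\frac1{s_*}\int_0^{s_*}\|\Pi_sf\|^2\,ds .$$
For $f=\Ga(q)\zeta$ the left side is $\langle D^2u_P\,\zeta,\zeta\rangle$. We have thus shown that
$$D^2u_P\ge B:=\frac1{s_*}\int_0^{s_*}\Pi_s\Ga(q)\,ds\ge0 .$$

Suppose that $q$ is differentiable at $\rho$. If $\ell_a(q)=0$, then $\ell_a\circ q$ has a minimum at $\rho$; so $Dq$ takes values in $T$. Constraints that are inactive at $q$ remain so nearby, so $\tau=\rho-\nabla H(q)$ continues to annihilate $T$. Differentiation gives $D^2v_P=Dq=\Pi\Ga(q)$. Since $T_s\subset T$, this proves (i), and also
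\begin{equation}\label{defect}
D^2v_P-B=\frac1{s_*}\int_0^{s_*}(\mathrm{Id}-\Pi_s)\,Dq\ ds .
\end{equation}

We claim that the Euclidean norm of $\Pi_s$ is bounded. Decompose $f=\Pi_se$ as in \eqref{conformal}, with $\ga^i\in T_s$. Suppose that some $\la_i>\max_{0\le j\le m}|e_j|$. Then $|f_j|>|e_j|$, and hence $(f_j-e_j)\ga^i_j>0$, whenever $\ga^i_j\ne0$. This contradicts $(f-e,\ga^i)=0$. So every $\la_i\le C|e|$, which proves the claim.

The rows of $\mathrm{Id}-\Pi_s$ are therefore bounded, and they annihilate $T_s$. So they are combinations, with bounded coefficients, of those $\nu_a$ for which $\eta_a>s$. Since $\nu_a^tDq=-\nabla_\rho(\ell_a\circ q)$, part (ii) follows from \eqref{defect}.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}
Let $B_i$ be the matrix given by Proposition \ref{CR} for $P_i$, and put
$$\Theta=\bigwedge_{i=1}^k[D^2u_{P_i}],\qquad\Psi=\bigwedge_{i=1}^k[D^2v_{P_i}],\qquad\Psi_0=\bigwedge_{i=1}^k[B_i].$$
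For $k<i\le m$ set $P_i=\Si$ and $p_i=1$, so that $[D^2u_{P_i}]=[D^2v_{P_i}]=\om$. Write $q^i=\nabla v_{P_i}$.

Both $u_{P_i}$ and $v_{P_i}$ are convex and differ from the support function of $P_i$ by a bounded amount. The total mixed Monge--Amp\`ere mass of such functions depends only on the polytopes, being their mixed volume \cite[Proposition 3]{PR}. Hence $\int\Theta\wedge\om^{m-k}=\int\Psi\wedge\om^{m-k}$.

By telescoping, $\Theta-\Psi_0$ and $\Psi-\Psi_0$ are sums of products of semipositive $(1,1)$-forms. The norm of such a form is bounded by a constant times its trace. Therefore
\begin{align*}
\|\Theta-\Psi\|_{L^1}&\le C\int(\Psi-\Psi_0)\wedge\om^{m-k}\\
&\le C\sum_{i=1}^k\int_{\R^m}\dcal(Dq^1,\dots,Dq^i-B_i,\dots,Dq^m)\,d\rho .
\end{align*}
By symmetry we need only treat $i=1$. The $j$-th row of $Dq^l$ is $\nabla q^l_j$. By Proposition \ref{CR}(ii), the integrand is at most a bounded sum of terms
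$$C\,\eta(\ell_a\circ q^1)\,|\det D\mathcal F|,\qquad\mathcal F=(\ell_a\circ q^1,\ q^2_{j_2},\dots,q^m_{j_m}),$$
where $\eta$ and $\ell_a$ refer to $P_1$. The map $\mathcal F$ is Lipschitz, with values in $[0,Cp_1]\times\prod_{l\ge2}[0,p_l]$.

We next bound its multiplicity. By \eqref{conformal}, the tangent cone of $P$ at any point is generated by elements of $\mathcal G$. So $q=q(\rho)$ is characterized by the conditions $q\in P\cap p\Si^\circ$ and
$$\prod_{j=1}^m(e^{\rho_j})^{\ga_j}\le\prod_{j=0}^mq_j^{\ga_j}$$
for every $\ga\in\mathcal G$ such that $\langle\ga,\nu_a\rangle\le0$ whenever $\ell_a(q)=0$. Each fiber of $\mathcal F$ is thus homeomorphic to a semialgebraic set in the variables $(e^{\rho_j}),q^1,\dots,q^m$, described by boundedly many polynomials of bounded degree. Such a set has a bounded number of connected components \cite{BCR}. A point where $\mathcal F$ is differentiable and $\det D\mathcal F\ne0$ is isolated in its fiber. The area formula now gives
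$$\int_{\R^m}\eta(\ell_a\circ q^1)\,|\det D\mathcal F|\,d\rho\le C\,p_2\cdots p_m\int_0^{Cp_1}\eta(\ell)\,d\ell\le C\sqrt{p_1}\,p_2\cdots p_k .$$
In view of \eqref{EZ}, this proves the theorem.\qed

\subsection{Sharpness}

\begin{proof}[Proof of Corollary \ref{rate}]
All dilates of $P_1,\dots,P_k$ are of one type $\ncal$, so the upper bound follows from Theorem \ref{mixed}.

For the lower bound, write $N^{-k}\E_{|NP}(Z_{f_1,\dots,f_k})\wedge\om^{m-k}=\varphi_N\om^m$ and $\psi_P^k\wedge\om^{m-k}=\varphi\,\om^m$. The second and third derivatives of $u_{NP}$ are central moments. By \eqref{dev} and Lemma \ref{moments}, they are $O(N)$ and $O(N^{3/2})$. So $\varphi_N$ has Lipschitz constant $O(\sqrt N)$ on compact sets.

Since $P\ne p\Si$, some facet meets $p\Si^\circ$. Take a small piece of $\partial\acal_P$ lying over the interior of that facet. On the allowed side, $\varphi=1$. On the other side, $D^2v_P=\Pi\Ga(q)$ with $\Pi$ of rank $m-1$, so $\varphi$ has boundary value $1-k/m$. A function with Lipschitz constant $O(\sqrt N)$ is at $L^1$ distance at least $N^{-1/2}/C$ from a function with such a jump.
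\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Let $p=6n^2$, and let $P$ be the convex hull of the points
$$y^k=(2n^2+kn,\ 2n^2-k^2),\qquad k\in\Z,\quad|k|\le n .$$
On $P$, the coordinates $x_0,x_1,x_2$ lie in $[n^2,4n^2]$. Also $|P|\ge n^4$ and $\Per(P)=O(n^3)$, so $h=O(1/n)$.

The normal cone at $y^k$, for $|k|<n$, is $\{|n\tau_1-2k\tau_2|\le\tau_2\}$. Consider the open sets
$$U_k=\{\nabla H(y^k)+\tau:\ 1<\tau_2<2,\ |n\tau_1-2k\tau_2|<\tau_2\},\qquad|k|<n .$$
On $U_k$ we have $q=y^k$. So these sets are disjoint and $\psi_P$ vanishes over them. Each has area $3/n$. Their union $U$ has area at least $3$ and lies in a bounded set independent of $n$.

Let $\rho\in U_k$. By \eqref{stirling}, $w(\al)$ is comparable to $e^{w_0-I(\al)}$. We have $I(\al)\ge-\langle\tau,\al-y^k\rangle\ge0$ and $\tau_2>1$. So the sum of $e^{-I}$ over the lattice points of $P$ on any vertical line is at most $C$. On the other hand, each of the $n+1$ vertical lattice lines from $y^k$ to $y^{k+1}$ contains a lattice point of $P$ within distance $1$ of the edge $[y^k,y^{k+1}]$. At these points $I\le C$, by \eqref{KL} and \eqref{I}.

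It follows that every value of $\al_1$ has probability at most $C/n$. For large $n$ this forces $\Var\al_1\ge n^2/C$. Since $U$ is bounded, we get $\E_{|P}(Z_f)\wedge\om\ge(p/C)\,\om^2$ over $U$, where $\psi_P=0$. Both inequalities follow, because $\E_{|p\Si}(Z_f)=\psi_{p\Si}=p\om$.
\end{proof}

\section*{Index of notation}
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\delta,\ \delta_0$&\eqref{delta}, \eqref{deltas}&$H,\ K,\ v_P,\ q,\ \tau,\ \psi_P$&\S\ref{s-rate}\\
$\sigma,\ \Per,\ h$&\eqref{h}&$I$&\eqref{I}\\
$[A],\ \dcal,\ w,\ u_P,\ \PP_\rho$&\S\ref{s-cov}&$V_g$&\eqref{V}\\
$\Ga$&\eqref{Gamma}&$t,\ \ep,\ r,\ \ecal$&\eqref{t}\\
$M,\ J$&\eqref{J}&$\eta_a$&\eqref{eta}
\end{tabular}
\end{center}

\end{document}
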